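# Optimal fidelity of teleportation and entanglement beyond Gaussian states and operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the teleportation of coherent states when neither the shared state nor the local operations need be Gaussian. If $n$ modes are teleported with logarithmic negativity $n\ln(1/\nu)$, every LOCC protocol has fidelity at most $U(\nu)^n$, where $U(\nu)=\exp\left[-\frac2\pi\int_0^\nu\frac{\arcsin u}{u}\,du\right]$. We construct states that attain this rate as $n\to\infty$. We then show that deterministic non-Gaussian operations can outperform all Gaussian ones on a two-mode Gaussian state. This raises the lower bound of Mari and Vitali in an interval of $\nu$ and answers a question they left open.

## 1 Introduction

How well can Alice teleport an unknown coherent state to Bob with a given amount of entanglement? Do non-Gaussian local operations help when their shared state is Gaussian?

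Mari and Vitali [1] answered the first question for two-mode Gaussian states, processed by local Gaussian operations and then used in the Braunstein–Kimble (BK) protocol [2]. Building on Refs. [3,4], they proved that the best fidelity $\mathcal F_G$ obeys

$$\frac{1+\nu}{1+3\nu}\le \mathcal F_G\le\frac1{1+\nu},\tag{1}$$

where $\ln(1/\nu)$ is the logarithmic negativity. They left non-Gaussian operations as an open problem.

Ref. [5] extended the Gaussian analysis to channel simulation. Ref. [6] showed that photon subtraction can raise the fidelity, but only conditionally on a heralding event. Ref. [7] optimized over non-Gaussian resources at fixed energy.

For the entanglement of formation, the sharp relation with EPR correlations is known for all states, and the extremal states are Gaussian [8,9]. The negativity behaves differently: Ref. [10] showed that Gaussian states do not minimize it at fixed second moments. Lower bounds on the negativity from second moments were discussed in Ref. [11] and computed numerically in Ref. [12]. The partial transposition argument of Refs. [13,14] gives $\mathcal F\le1/(2\nu)$ for every state, which says nothing when $\nu\le1/2$. To our knowledge, the sharp relation was not known.

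Here we remove both Gaussian restrictions from the upper bound. For any shared state with logarithmic negativity $n\ln(1/\nu)$, and any protocol based on local operations and classical communication (LOCC) that teleports $n$ modes,

$$\mathcal F^{1/n}\le U(\nu):=\exp\left[-\frac2\pi\int_0^\nu\frac{\arcsin u}{u}\,du\right].\tag{2}$$

No smaller function works for all $n$. The same method gives the sharp relation between the negativity and the EPR variance.

We also answer the second question. There are two-mode Gaussian states for which Gaussian operations give at most $5/6$, while a deterministic protocol based on photon-number parity exceeds $0.8336$. As a consequence, the lower bound in (1) improves uniformly near $\nu=1/9$. Non-Gaussian advantages were known for other tasks, such as cloning [15] and quantum communication through thermal noise [16].

Section 2 defines the problem. Section 3 proves (2), and Section 4 constructs the optimal states. Section 5 treats the lower bound, with one series estimate deferred to the Appendix.

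## 2 Definition of the problem

Let $a_j$ and $b_j$, $j=1,\dots,n$, be modes held by Alice and Bob. The EPR operators $\hat z_j=b_j-a_j^\dagger$ are normal and commute with each other. Set $H=\sum_j\hat z_j^\dagger\hat z_j$. With resource $\rho$, the BK protocol displaces the input by a random vector distributed as $\hat z$. Its fidelity for every coherent state, and its added noise in photons per mode (the EPR variance), are

$$\mathcal F_{BK}=\mathrm{Tr}\,\rho e^{-H},\qquad \Delta=\frac1n\mathrm{Tr}\,\rho H.$$

We shall use the standard identity

$$e^{-H}=\int\frac{d^{2n}\gamma}{\pi^n}\,|\bar\gamma\rangle\langle\bar\gamma|\otimes|\gamma\rangle\langle\gamma|.\tag{3}$$

More generally, $\rho$ may be any bipartite state, and the protocol may be any deterministic LOCC channel acting on $\rho$ and the input. We write $\mathcal F_{LOCC}(\rho)$ for the supremum, over such protocols, of the worst-case fidelity on $n$-mode coherent states. Our upper bound also covers the flat average over inputs.

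Let $\Gamma$ denote transposition on Bob's side. The logarithmic negativity $E_{\mathcal N}=\ln\|\rho^\Gamma\|_1$ does not increase under LOCC [13]. We assume it is finite and define

$$\nu=e^{-E_{\mathcal N}/n}\in(0,1].$$

For $n=1$ and an entangled two-mode Gaussian state, this is the $\nu$ of (1).

The upper bound in (1) fails for non-Gaussian states. For example, the state $(3|00\rangle+|11\rangle)/\sqrt{10}$, of the kind used in Ref. [10], has $\nu=5/8$ and $\mathcal F_{BK}=5/8>8/13=1/(1+\nu)$.

## 3 Upper bound for the fidelity of teleportation

The idea is to continue the fidelity to an analytic function and to bound that function on the imaginary axis. For $\mathrm{Re}\,t\ge0$, put

$$G(t)=\mathrm{Tr}\,\rho e^{-tH},\qquad s=\frac{1-t}{1+t},$$

so that $|s|\le1$.

**Lemma 1 (Two bounds on $G$).** *Every state of $n+n$ modes satisfies*

$$|G(t)|\le\min\{1,\ (\nu|1+t|)^{-n}\},\qquad \mathrm{Re}\,t\ge0.$$

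*Proof.* The first bound follows from $H\ge0$. For the second, let $D$ denote displacement operators and take $t>0$. A Gaussian integral gives

$$e^{-tH}=\int\frac{d^{2n}\xi}{(\pi t)^n}\,e^{-|\xi|^2/t}\,D_a(\bar\xi)\,D_b(\xi).$$

For any $n$ modes with total photon number $\hat K$, we also have

$$\int\frac{d^{2n}\xi}{(\pi t)^n}\,e^{-|\xi|^2/t}\,D(\sqrt2\,\xi)=(1+t)^{-n}s^{\hat K},\tag{4}$$

since both sides have expectation $(1+t)^{-n}e^{-2t|\gamma|^2/(1+t)}$ in the coherent state $|\gamma\rangle$.

Because $D(\xi)^T=D(-\bar\xi)$, partial transposition maps $D_a(\bar\xi)D_b(\xi)$ to $D_c(\sqrt2\,\bar\xi)$, where $c_j=(a_j-b_j)/\sqrt2$. Therefore

$$G(t)=(1+t)^{-n}\,\mathrm{Tr}\big[\rho^\Gamma s^{\hat K_c}\big].$$

Both sides are analytic for $\mathrm{Re}\,t>0$ and continuous up to the imaginary axis, so the identity holds on the closed half-plane. The bound follows from $\|s^{\hat K_c}\|\le1$. ∎

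The extremal function for these two constraints is $e^{-n\Phi_\nu}$, where

$$\Phi_\nu(t)=\frac2\pi\int_0^\nu\arctan\Big(\frac t{y_u}\Big)\frac{du}u,\qquad y_u=\frac{\sqrt{1-u^2}}u .$$

**Lemma 2 (Extremal function).** *The function $\Phi_\nu$ is analytic for $\mathrm{Re}\,t>0$ and has the following properties.*

*(a) $\mathrm{Re}\,\Phi_\nu$ is the Poisson integral of $\max\{0,\ln(\nu|1+iy|)\}$. Moreover, $\Phi_1(t)=\ln(1+t)$ and $0\le\mathrm{Re}(\Phi_1-\Phi_\nu)\le\ln(1/\nu)$.*

*(b) On $(0,\infty)$ we have $\Phi_\nu'>0$ and $\Phi_\nu''<0$, with*

$$\Phi_\nu(0)=0,\qquad\Phi_\nu'(0)=\tfrac2\pi\arcsin\nu,\qquad \Phi_\nu'(\infty)=0,\qquad\Phi_\nu(1)=-\ln U(\nu).$$

*(c) $\mathrm{Re}\,\Phi_\nu(t+iy)>\Phi_\nu(t)$ for $t>0$ and real $y\ne0$.*

*(d) $\Phi_1-\Phi_\nu$ extends analytically to a neighbourhood of $t=\infty$.*

*Proof.* For $t,b>0$ and real $y$,

$$\frac2\pi\mathrm{Re}\arctan\frac{t+iy}b=\frac1\pi\arg\big(b^2-t^2-y^2+2ibt\big).$$

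This lies in $(0,1)$ and increases strictly with $|y|$, which gives (c). It is also the Poisson integral of the indicator function of $\{|y|>b\}$.

Now $|y|>y_u$ is equivalent to $u>1/|1+iy|$, so integrating over $u$ proves the first claim in (a). The function $\ln|1+t|$ is the Poisson integral of its boundary values, which identifies $\Phi_1$. The last claim in (a) follows from $\int_\nu^1du/u=\ln(1/\nu)$.

Statement (b) follows from $\arctan(1/y_u)=\arcsin u$ and

$$\Phi_\nu'(t)=\frac2\pi\int_0^\nu\frac{\sqrt{1-u^2}}{1-u^2+t^2u^2}\,du .$$

Finally, for $u\ge\nu$ the function $\arctan(t/y_u)=\pi/2-\arctan(y_u/t)$ extends analytically to $|t|>y_\nu$. This gives (d). ∎

**Theorem 1 (Upper bound).** *Let $\rho$ be any shared state with $E_{\mathcal N}=n\ln(1/\nu)$. Draw $n$-mode coherent inputs from the centred isotropic Gaussian distribution with $\bar n$ mean photons per mode. Then every LOCC protocol has average fidelity*

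$$\bar{\mathcal F}\le\big[(1+1/\bar n)\,U(\nu)\big]^n .$$

*In particular, $\mathcal F_{LOCC}(\rho)\le U(\nu)^n$.*

*Proof.* First let $\rho$ be a state of $n+n$ modes. Since $G$ is bounded and analytic, $\ln|G|$ is at most the Poisson integral of its boundary values. Lemmas 1 and 2(a) then give

$$G(t)\le e^{-n\Phi_\nu(t)},\qquad t>0.\tag{5}$$

At $t=1$ this reads $\mathrm{Tr}\,\rho e^{-H}\le U(\nu)^n$.

Now take an arbitrary resource and protocol, and let $q=\bar n/(1+\bar n)$. Alice prepares $n$ copies of $\sqrt{1-q}\sum_mq^{m/2}|m,m\rangle$ and teleports one half of each. Bob applies a quantum-limited amplifier of gain $1/q$ to each output. The resulting state $\omega$ is obtained from $\rho$ by LOCC, and $U$ is decreasing, so $\mathrm{Tr}\,\omega e^{-H}\le U(\nu)^n$.

We evaluate this trace with (3). Projecting Alice's modes on $|\bar\gamma\rangle$ prepares the input $|\sqrt q\,\gamma\rangle$ with the stated distribution. The adjoint of the amplifiers maps $|\gamma\rangle\langle\gamma|$ to $q^n|\sqrt q\,\gamma\rangle\langle\sqrt q\,\gamma|$. Hence $\mathrm{Tr}\,\omega e^{-H}=q^n\bar{\mathcal F}$, which proves the first claim.

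The worst-case fidelity is at most $\bar{\mathcal F}$, so letting $\bar n\to\infty$ proves the second. ∎

The proof uses only the monotonicity of the negativity, so it also covers completely PPT-preserving protocols.

**Corollary 1 (Negativity from the EPR variance).** *Every state of $n+n$ modes has $\Delta\ge\frac2\pi\arcsin\nu$. Equivalently, for $\Delta\le1$,*

$$E_{\mathcal N}\ge-n\ln\sin\frac{\pi\Delta}2 .$$

*Proof.* Jensen's inequality and (5) give $e^{-tn\Delta}\le G(t)\le e^{-n\Phi_\nu(t)}$. Take logarithms, divide by $t$, and let $t\to0$. ∎

Two-mode squeezed vacua have $E_{\mathcal N}=-n\ln\Delta$. No state with the same EPR variance falls below this value by more than $\ln(\pi/2)$ per mode.

## 4 Determination of the optimal states

We now show that Theorem 1 and Corollary 1 are sharp. The optimal states are two-mode squeezed vacua subjected to a non-Gaussian random displacement that correlates all the modes.

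Ideally, the squared length of the displacement would have Laplace transform $e^{-n\Phi_\nu}$. The inverse transform of this function is not positive, but a small modification repairs it. Pairing a complex-analytic converse with a saddle-point construction is similar in spirit to the determination of the Cohn–Elkies sphere-packing exponent [17]. We use no result from that work.

**Lemma 3 (Optimal noise distribution).** *Fix $0<\nu<1$ and $\varepsilon>0$, and put $g=e^{-\Phi_\nu}$. For all large $n$,*

$$G_n(t)=\frac{\varepsilon}{t+\varepsilon}\left[\frac{g(t+3\varepsilon)}{g(3\varepsilon)}\right]^n$$

*is the Laplace transform of a probability density on $[0,\infty)$.*

*Proof.* Write $\Phi=\Phi_\nu$. By Lemma 2(a),

$$\frac1{|1+t|}\le|g(t)|\le\frac1{\nu|1+t|}.\tag{6}$$

For $n\ge2$, the function $g^n$ is therefore the Laplace transform of the real continuous function

$$f_n(x)=\frac1{2\pi}\int_{\mathbb R}g(t+iy)^n\,e^{(t+iy)x}\,dy,\tag{7}$$

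where any $t>0$ may be used.

We first show that, for large $n$, $f_n>0$ on $(0,n\Phi'(\varepsilon)]$. Given $x$ in this interval, choose $t\ge\varepsilon$ with $x=n\Phi'(t)$ and substitute $y=tv$. Then

$$f_n(x)=\frac{t\,g(t)^ne^{tx}}{2\pi}\int_{\mathbb R}e^{n\chi_t(v)}\,dv,\qquad \chi_t(v)=\Phi(t)-\Phi(t+itv)+ivt\,\Phi'(t).$$

By Lemma 2(d), $\chi_t$ and its $v$-derivatives extend continuously to the compact range $t\in[\varepsilon,\infty]$, with $\chi_\infty(v)=iv-\ln(1+iv)$. Throughout this range:

- $\chi_t(0)=\chi_t'(0)=0$ and $\chi_t''(0)<0$, by Lemma 2(b);
- $\mathrm{Re}\,\chi_t(v)<0$ for $v\ne0$, by Lemma 2(c);
- $|e^{\chi_t(v)}|\le(1+1/\varepsilon)/(\nu|v|)$, by (6).

By compactness, $\mathrm{Re}\,\chi_t(v)\le-cv^2$ near $v=0$, with $c>0$ independent of $t$. The integral outside a fixed neighbourhood of $0$ is exponentially small in $n$, again uniformly in $t$. Rescaling $v$ by $\sqrt n$ gives

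$$\sqrt n\int e^{n\chi_t(v)}dv\;\longrightarrow\;\sqrt{2\pi/|\chi_t''(0)|}$$

uniformly in $t$. The limit is bounded away from zero, which proves the claim.

Next consider

$$I_n(x)=\int_0^xf_n(x')\,e^{-2\varepsilon x'}dx'.$$

For large $n$ it is nonnegative when $x\le n\Phi'(\varepsilon)$. To treat larger $x$, use (7) with $t=\varepsilon$. Lemma 2(c) and (6) give $|f_n(x)|\le C\,g(\varepsilon)^ne^{\varepsilon x}$, with $C$ independent of $n$. Since $I_n(\infty)=g(2\varepsilon)^n$, for $x\ge n\Phi'(\varepsilon)$ we obtain

$$I_n(x)\ge e^{-n\Phi(2\varepsilon)}-\frac C\varepsilon\,e^{-n[\Phi(\varepsilon)+\varepsilon\Phi'(\varepsilon)]}.$$

This is positive for large $n$, because $\Phi$ is strictly concave.

Thus $\varepsilon\,g(3\varepsilon)^{-n}e^{-\varepsilon x}I_n(x)$ is nonnegative. Its Laplace transform is $G_n$, and $G_n(0)=1$. ∎

**Lemma 4 (Negativity after a random displacement).** *Let $\beta\in\mathbb C^n$ be a unitarily invariant random vector with*

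$$(1+t)^n\,\mathbb E\,e^{-t|\beta|^2}=\sum_{k\ge0}r_ks^k\quad(t>0),\qquad\sum_k|r_k|<\infty .$$

*For any state $\psi$ of $n+n$ modes, the state $\rho=\mathbb E\,D_b(\beta)\,\psi\, D_b(\beta)^\dagger$ satisfies $\|\rho^\Gamma\|_1\le\sum_k|r_k|$.*

*Proof.* Take $n$ auxiliary modes $v_j$, and let $\Pi_k$ project on their $k$-photon subspace. The operator $\varrho=\sum_kr_k\Pi_k/\mathrm{Tr}\,\Pi_k$ has trace norm $\sum_k|r_k|$. We claim that

$$\mathrm{Tr}\big[\varrho\,D_v(\sqrt2\,\xi)\big]=\mathbb E\,e^{\xi\cdot\bar\beta-\bar\xi\cdot\beta}.\tag{8}$$

Both sides are bounded continuous functions of $|\xi|$. By (4), they have the same integral against $e^{-|\xi|^2/t}$ for every $t>0$. Uniqueness of the Laplace transform proves (8).

Apply two-mode squeezers $v_j\mapsto\sqrt2\,v_j+b_j^\dagger$ to $\psi\otimes\varrho$ and discard the modes $b_j$. The resulting operator has trace norm at most $\|\varrho\|_1$. Its characteristic function is

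$$\mathrm{Tr}\big[\psi\,D_a(\xi')D_b(-\bar\xi)\big]\;\mathrm{Tr}\big[\varrho\,D_v(\sqrt2\,\xi)\big].$$

By (8) and the invariance of $\beta$, this is the characteristic function of $\rho^\Gamma$. The two operators therefore coincide. ∎

**Theorem 2 (Upper bound achieved for many modes).** *Fix $0<\nu<1$ and consider finite-energy states of $n+n$ modes with $E_{\mathcal N}\le n\ln(1/\nu)$. Then*

$$\lim_{n\to\infty}\sup_\rho\mathcal F_{LOCC}(\rho)^{1/n}=U(\nu),\qquad \lim_{n\to\infty}\inf_\rho\Delta(\rho)=\frac2\pi\arcsin\nu .$$

*The same states approach both limits, using the BK protocol without preprocessing.*

*Proof.* Section 3 gives one inequality in each case. For the other, choose $\nu'\in(\nu,1)$ and $\varepsilon>0$ with $(1+3\varepsilon)/\nu'<1/\nu$. Apply Lemma 3 with $\nu'$ in place of $\nu$, and let $\beta$ be unitarily invariant with $\mathbb E\,e^{-t|\beta|^2}=G_n(t)$.

Regard

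$$h=(1+t)\,\frac{g(t+3\varepsilon)}{g(3\varepsilon)}$$

as a function of $s$. It is analytic in a neighbourhood of the closed unit disc; at $s=-1$ this follows from Lemma 2(d). By (6), $|h|\le(1+3\varepsilon)/\nu'$ on the disc.

Hence there is a slightly larger disc on which $|h|\le R<1/\nu$ and $\varepsilon/(t+\varepsilon)$ is analytic and bounded. Cauchy's estimates for $(1+t)^nG_n=h^n\varepsilon/(t+\varepsilon)$ give

$$\sum_k|r_k|\le CR^n\le\nu^{-n}$$

for large $n$.

Let $\psi$ consist of $n$ two-mode squeezed vacua, each with EPR variance $1/n$. By Lemma 4, the randomly displaced state $\rho$ has $E_{\mathcal N}\le n\ln(1/\nu)$. In this state, $\hat z$ is distributed as $\beta$ plus an independent Gaussian vector of variance $1/n$ per mode. Using the concavity of $\Phi_{\nu'}$, we obtain

$$\mathcal F_{BK}=\Big(1+\frac1n\Big)^{-n}G_n\Big(\frac n{n+1}\Big)\ge\frac{G_n(1)}e\ge\frac{\varepsilon\,U(\nu')^n}{e(1+\varepsilon)},$$

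$$n\Delta=1+\frac1\varepsilon+n\,\Phi_{\nu'}'(3\varepsilon)\le1+\frac1\varepsilon+\frac{2n}\pi\arcsin\nu' .$$

The state has finite energy because $\mathbb E|\beta|^2<\infty$. Let $n\to\infty$, and then let $\nu'\downarrow\nu$. ∎

The function $\ln U(\nu)+\ln(1+\nu)$ vanishes at $\nu=0$ and $\nu=1$, and its derivative is strictly decreasing. Thus $U(\nu)>1/(1+\nu)$ for all $0<\nu<1$. At large entanglement, the optimal infidelity per mode is $(2/\pi)\nu+O(\nu^2)$, against the Gaussian value $\nu+O(\nu^2)$.

## 5 Lower bound for Gaussian states and a non-Gaussian local map

We return to $n=1$ and two-mode Gaussian states. Correlation matrices are normalized so that the vacuum has $V=I$. We write $J$ for the one-mode symplectic form and $Z=\mathrm{diag}(1,-1)$. In $\mathcal F_G$ we allow all local Gaussian operations before the BK protocol, including Gaussian measurements and classical communication.

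Let $\rho_r$ be a two-mode squeezed vacuum with EPR variance $e^{-2r}$, after Bob's mode has crossed a pure-loss channel of transmissivity $4/5$. Its parameter $\nu$ tends to $1/9$ as $r\to\infty$.

**Lemma 5 (Gaussian operations).** *$\mathcal F_G(\rho_r)\le5/6$ for every $r$.*

*Proof.* We use a matrix inequality of the type that describes extendibility [18]. Before the loss, $V\ge iJ\oplus iJ$. The added vacuum noise satisfies $I/5\ge-iJ/5$. After the loss, therefore,

$$V\ge\Xi:=i\Omega_A\oplus\tfrac35\,i\Omega_B,\tag{9}$$

where $\Omega_A$ and $\Omega_B$ are the symplectic forms of the two parties.

Local symplectic maps preserve (9), as do adding Gaussian ancillas and discarding modes. A Gaussian measurement of some local modes $M$ replaces $V$ by a Schur complement of $V+(0\oplus\gamma)$, where $\gamma$ is a correlation matrix [19]. Since $\gamma\ge-\Xi_M$, we have $V+(0\oplus\gamma)\ge\Xi_{\rm rest}\oplus0$. The Schur complement therefore obeys (9) too. Homodyne detection is a limiting case.

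In every branch of the protocol, the BK noise matrix then satisfies

$$N=(-Z\;\;I)\,V\,(-Z\;\;I)^T\ge-\tfrac25\,iJ.$$

Thus $\det N\ge4/25$ and $\mathrm{Tr}\,N\ge4/5$. The fidelity is at most $2/\sqrt{4+2\,\mathrm{Tr}\,N+\det N}$ [1,3], which is at most $5/6$. ∎

Our non-Gaussian protocol uses an even-photon encoding with a parity check, as in cat and binomial codes [20].

1. Alice prepares the normalized state proportional to $\sum_{\ell\ge0}c_\ell|\ell\rangle|2\ell\rangle$, with $c_0=4/5$ and $c_\ell=(7/8)^\ell$ for $\ell\ge1$. She sends the second mode through the channel.
2. Bob measures the parity $p\in\{0,1\}$, relabels $|2m+p\rangle\mapsto|m\rangle$, and announces $p$.
3. If $p=1$, Alice relabels $|\ell\rangle\mapsto|\ell-1\rangle$ for $\ell\ge1$. This is completed to a channel by a second Kraus operator $|0\rangle\langle0|$.
4. They run the BK protocol with the resulting pair.

No outcome is discarded.

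**Lemma 6 (Parity protocol).** *For the pure-loss channel of transmissivity $4/5$, this protocol has fidelity larger than $0.8336$ on every coherent state.*

The proof is in the Appendix.

**Theorem 3 (Lower bound).** *For all sufficiently large $r$,*

$$\mathcal F_{LOCC}(\rho_r)>0.8336>\tfrac56\ge\mathcal F_G(\rho_r).$$

*Moreover, there are $\delta>0$ and an open interval containing $1/9$ such that every two-mode Gaussian state with $\nu$ in this interval satisfies*

$$\mathcal F_{LOCC}\ge\frac{1+\nu}{1+3\nu}+\delta .$$

*Proof.* Let $F(\tau,y)$ be the fidelity of the parity protocol over the Gaussian channel $V\mapsto\tau V+yI$. The characteristic function of the channel output depends continuously on $(\tau,y)$. Pointwise convergence of characteristic functions of states to that of a state implies convergence in trace norm (see Ref. [10]). Hence $F$ is continuous, and $F(4/5,1/5)>0.8336$ by Lemma 6.

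Teleportation through $\rho_r$ with amplitude gain $\sqrt{4/5}$ implements the channel with $\tau=4/5$ and $y=1/5+(8/5)e^{-2r}$. Together with Lemma 5, this proves the first claim.

For the second claim we use the following facts from the proof of the lower bound in Ref. [1]. Let $\hat u_a$ and $\hat u_b$ be the quadrature vectors of an entangled two-mode Gaussian state. There are $\zeta\in[0,\nu]$ and real $2\times2$ matrices $W_a,W_b$, with determinants $(1\pm\zeta)/2$ in some order, such that $W_aZ\hat u_a+W_b\hat u_b$ has correlation matrix $\nu I$. In addition,

$$\mathcal F_G\ge\frac{1+\zeta}{1+\nu+2\zeta}.\tag{10}$$

Local symplectic maps turn $W_a$ and $W_b$ into multiples of the identity. Let the party with the smaller determinant teleport with amplitude gain $\sqrt\tau$, where $\tau=(1-\zeta)/(1+\zeta)$. As in Ref. [5], this implements the channel with parameters $\tau$ and $y=\nu(1+\tau)$.

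They can run steps 1–3 over this channel in whichever direction it is available, since $H$ is symmetric under exchange of the parties. Thus $\mathcal F_{LOCC}-(1+\nu)/(1+3\nu)$ is at least

$$\max\left\{F\big(\tau,\nu(1+\tau)\big),\ \frac{1+\zeta}{1+\nu+2\zeta}\right\}-\frac{1+\nu}{1+3\nu}.$$

This is a continuous function of $(\nu,\zeta)$. At $\nu=1/9$ it is positive for $\zeta<1/9$, by the second entry. It is also positive at $\zeta=1/9$, where $(\tau,y)=(4/5,1/5)$, by the first entry. Compactness gives a positive lower bound for all $\zeta\in[0,\nu]$ and all $\nu$ near $1/9$. ∎

The second claim is false for Gaussian operations, as the states $\rho_r$ show.

## 6 Conclusions

For arbitrary states and LOCC protocols, the best fidelity per mode at given logarithmic negativity is $U(\nu)$, and the least added noise is $(2/\pi)\arcsin\nu$. Both are bounds for any number of modes and are attained in the limit of many modes. For two-mode Gaussian states, Gaussian operations are not always optimal, and the lower bound in (1) is not tight for general LOCC.

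We have not determined the exact optimum over states for a single mode. We have also not decided whether $1/(1+\nu)$ bounds all LOCC protocols on all two-mode Gaussian states. The gain in Theorem 3 is small and is proved only near $\nu=1/9$.

## Appendix: proof of Lemma 6

We write $(x)_j=x(x+1)\cdots(x+j-1)$ and $\lambda=7/10$. Note that $\sum_\ell c_\ell^2=293/75$.

**The series.** Suppose $k=2j$ or $k=2j+1$ photons are lost. After step 3, the unnormalized pair is $\sum_mA_m|m+j,m\rangle$, where

$$A_m^2=c_\ell^2\binom{2\ell}k\Big(\frac45\Big)^{2\ell-k}\Big(\frac15\Big)^k,\qquad\ell=m+\lceil k/2\rceil .$$

By (3), the fidelity is $\frac{75}{293}\sum_kT_k$, with nonnegative terms

$$T_k=\sum_{m,m'}\frac{(m+m'+j)!}{2^{m+m'+j+1}}\,\frac{A_mA_{m'}}{\sqrt{m!\,(m+j)!\,m'!\,(m'+j)!}} .$$

For $k=0$, geometric sums give $T_0=\frac53-\frac4{13}+\frac1{50}$. For $k\ge1$, collecting the terms with $m+m'=L$ gives

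$$T_k=\gamma_k\frac{(49/800)^j}{k!}\,S_k,\qquad S_k=\sum_{L\ge0}\lambda^L(L+1)_j\,e_k(L).$$

Here $\gamma_k=1/2$ for even $k$ and $\gamma_k=49/400$ for odd $k$. The last factor is

$$e_k(L)=\mathbb E\sqrt{P_k(m)P_k(m')},\qquad P_{2j}(m)=(m+\tfrac12)_j,\quad P_{2j+1}(m)=(m+\tfrac32)_j\,(m+j+1),$$

where $m$ is binomial with parameters $(L,1/2)$ and $m'=L-m$. Put $d=m-L/2$, so that $\mathbb Ed^2=L/4$ and $\mathbb Ed^4=L(3L-2)/16$.

**One linear factor.** For $a\ge1/2$, define

$$M=\frac L2+a,\qquad w=\sqrt{(m+a)(m'+a)}=\sqrt{M^2-d^2},\qquad\delta_a(L)=\mathbb E(M-w).$$

We have $\delta_a(0)=0$. The finite binomial sums give the following upper bounds.

| $L$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\delta_1$ | 0.0858 | 0.1340 | 0.1629 | 0.1813 | 0.1937 | 0.2024 |
| $\delta_{1/2}$ | 0.1340 | 0.1910 | 0.2170 | 0.2294 | 0.2357 | 0.2392 |

We claim that, for all $L$,

$$\delta_a(L)\le\frac{L+1}{4(L+2a)}\le\frac14.\tag{A1}$$

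Since $2M(M-w)=d^2+(M-w)^2$, the first inequality is equivalent to $\mathbb E(M-w)^2\le1/4$. The quantity $M-w=d^2/(M+w)$ decreases with $a$, so it suffices to take $a=1/2$. The table covers $L\le6$.

For $L\ge7$ we have $M\ge4$. Using $w\le M$,

$$(M+w)^2\ge M^2+3w^2\ge\Big(3+\frac1{2M}\Big)\Big(w^2+M+\frac14\Big)=\frac{3L+4}{L+1}\,(m+1)(m'+1).$$

The identity $\binom Lm\frac{(L+1)(L+2)}{(m+1)(m'+1)}=\binom{L+2}{m+1}$ and the fourth moment for $L+2$ trials give

$$\mathbb E\,\frac{d^4}{(m+1)(m'+1)}\le\frac{3L+4}{4(L+1)} .$$

The last two displays prove (A1).

**Two linear factors.** For $a,b>0$, put $X=(m+a)(m'+b)$ and $Y=(m+b)(m'+a)$. Then

$$\frac{X+Y}2-\sqrt{XY}\le\frac{(X-Y)^2}{8\sqrt{XY}},\qquad X-Y=2(b-a)d,\qquad\sqrt{XY}\ge L\sqrt{ab}.$$

Consequently,

$$\mathbb E\sqrt{XY}\ge\Big(\frac L2+a\Big)\Big(\frac L2+b\Big)-\frac L4-\frac{(b-a)^2}{8\sqrt{ab}}.\tag{A2}$$

**Products.** Each factor $\sqrt{(m+a)(m'+a)}$ is a nonnegative decreasing function of $d^2$. By Chebyshev's association inequality, the mean of a product of groups of such factors is at least the product of their means.

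**Evaluation.** For $k=1$ we use the table for $L\le6$ and (A1) for $L\ge7$. The bound in (A1) is concave in $L$, so Jensen's inequality bounds the tail by $\frac{31}{136}\frac{\lambda^7}{1-\lambda}$. This gives

$$S_1=\frac{65}9-\sum_L\lambda^L\delta_1(L)\ge\frac{65}9-0.34407 .$$

For $k=2$, the table and the bound $\delta_{1/2}\le1/4$ give

$$S_2=\frac{850}{27}-\sum_L\lambda^L(L+1)\,\delta_{1/2}(L)\ge\frac{850}{27}-2.18533 .$$

For the other terms, (A1), (A2) and the association inequality give

$$e_3\ge\frac{L^2}4+\frac{3L}2+3-\frac1{50},\qquad e_4\ge\frac{L^2+3L+3}4-\frac3{20},$$

$$e_5\ge\Big(\frac L2+\frac54\Big)\Big(\frac{L^2}4+\frac{5L}2+\frac{15}2-\frac1{50}\Big),\qquad e_k\ge P_k\Big(\frac L2-\frac14\Big)\quad(k\ge6).$$

These bounds are polynomials in $L$. They are summed exactly using $\sum_L\lambda^L(L+1)_i=i!\,(10/3)^{i+1}$. Rounding down, we obtain:

| $k$ | $S_k\ge$ | $T_k\ge$ |
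|---|---|---|
| 0 | – | 1.37897 |
| 1 | 6.87815 | 0.84257 |
| 2 | 29.2961 | 0.44859 |
| 3 | 214.592 | 0.26835 |
| 4 | 1772.83 | 0.13856 |
| 5 | 21561 | 0.08257 |
| 6 | $2.6762\times10^5$ | 0.04270 |
| 7 | $4.526\times10^6$ | 0.02527 |
| 8 | $7.633\times10^7$ | 0.01332 |
| 9 | $1.662\times10^9$ | 0.00789 |
| 10 | $3.499\times10^{10}$ | 0.00415 |
| 11 | $9.319\times10^{11}$ | 0.00246 |
| 12 | $2.352\times10^{13}$ | 0.00129 |

The last column sums to $3.25669$. Dropping the nonnegative terms with $k>12$, the fidelity is at least $\frac{75}{293}\times3.25669>0.8336$. ∎
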